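\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,cite}

\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[M\"obius Inversion on a Simple Module]{M\"obius Inversion on a Simple Module:\\ A short proof of Steinberg's multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Steinberg's character formula for the
multiplicities of irreducible constituents in representations of a
finite inverse semigroup, over any field of characteristic zero. On a
simple module, each idempotent acts as the sum of the idempotents below
it of one fixed rank. M\"obius inversion of this identity reduces the
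formula to Schur's lemma. The proof needs neither the groupoid algebra,
nor semisimplicity, nor the classification of the irreducible
representations. A similar identity handles semigroups with commuting
idempotents.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
For a finite group, a single character sum tells us how often an
irreducible representation occurs in a given one. For a finite
semigroup, matters are less straightforward. Clifford, Munn and
Ponizovski{\u\i} parametrized the irreducible representations by those
of the maximal subgroups~\cite{CP,Munn,Poni}, and McAlister developed a
character theory~\cite{McAlister}, but to extract multiplicities one
must in general invert the character table. Explicit formulas were found
by Putcha~\cite{quiver} and Brown~\cite{Brown} for certain
representations of idempotent semigroups, and by Solomon~\cite{Solomon}
for the rook monoid.

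Steinberg~\cite[Theorem~5.1]{mobius2} obtained a formula valid for every
finite inverse semigroup. It expresses a multiplicity as a sum of group
intertwining numbers, weighted by the M\"obius function of the
idempotents. His proof rests on the structure of the semigroup algebra.
One changes basis by M\"obius inversion, proves that the new basis
multiplies like a groupoid, decomposes the groupoid algebra into matrix
algebras over group algebras, and carries the group formula back through
these isomorphisms. This structure theory comes from~\cite{mobius1} and
extends work of Solomon on semilattices~\cite{Solomon1}; a decomposition
of the same kind is due to Rukolaine~\cite{Rukolaine}. The textbook
treatment~\cite[Chapter~9]{book} also goes through the groupoid algebra.

In this paper we prove the formula without any structure theory. As both
sides are additive, it is enough to look at one simple module. Let $r$
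be the least rank of an element that acts on it by a non-zero operator.
A few lines show that every idempotent acts as the sum of the rank $r$
idempotents below it, and the formula is essentially the M\"obius
inverse of this statement. The only results we quote are the
Preston--Vagner theorem, M\"obius inversion, Schur's lemma and the
intertwining formula for finite groups.

The ingredients have a history. Looking at the smallest elements that do
not annihilate a simple module is the idea behind Munn's notion of
apex~\cite{Munn}. The induced modules we use come from the
Sch\"utzenberger representation~\cite{Schutz}, and recognizing a simple
module by mapping an induced module onto it is standard;
see~\cite{GMS,LMS}, or Everitt's elementary account~\cite{Everitt}. The
closest precedent for our calculation is Steinberg's
own~\cite[Lemma~6.12]{mobius2}, which inverts the fixed-point character
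of a transitive action by means of idempotents of minimal rank, and
which he uses in an application of his formula. Our contribution is the
observation that a linear version of that calculation has a direct proof
and yields the formula itself.

We first fix notation for inverse semigroups and construct the modules
whose multiplicities are to be counted. The proof is in
Section~\ref{sec:formula}. We then compare it with Steinberg's, and
finish with semigroups whose idempotents commute.

Throughout, $K$ is a field of characteristic zero, maps on sets act on
the right, and modules are finite dimensional right modules. Semigroups
need not have an identity. A module is \emph{simple} if it is non-zero
and has no proper non-zero submodule; we allow the action to be zero.

\section{Inverse Semigroups}

\subsection{Domains, ranges and rank}
Let $S$ be a finite inverse semigroup. By the Preston--Vagner
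theorem~\cite{CP,Lawson}, we may take $S$ to be a semigroup of partial
permutations of a finite set, closed under inversion. The set $E(S)$ of
idempotents consists of the partial identities in $S$. We identify these
with subsets and order them by inclusion. The domain and range of $s$
are then the idempotents $\dom s=ss\inv$ and $\ran s=s\inv s$, and their
common size is the \emph{rank} $\rk s$. The \emph{maximal subgroup} at
$e\in E(S)$ is
\[G_e=\{s\in S\mid \dom s=e=\ran s\}.\]

The rank of a product is at most the rank of either factor, and
comparable idempotents of equal rank coincide. Moreover, the definition
of composition gives, for $x,s\in S$,
\begin{equation}\label{drop}
\begin{aligned}
\dom(xs)&=\dom x &&\text{if } \ran x\leq \dom s,\\
\rk(xs)&<\rk x &&\text{otherwise.}
\end{aligned}
\end{equation}
If $s$ is idempotent, then $xs=x$ in the first case.

\subsection{The M\"obius function}
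Let $\mu$ be the M\"obius function of the poset $E(S)$. We need only
Rota's inversion theorem~\cite{Rota}: if $F$ and $H$ map $E(S)$ to an
abelian group and $H(f)=\sum_{h\leq f}F(h)$ for all $f$, then
$F(e)=\sum_{f\leq e}\mu(f,e)H(f)$ for all $e$.

\section{Induced Modules}
Fix $e\in E(S)$, put $G=G_e$, and let $W$ be a simple $KG$-module. We
recall how $W$ gives rise to a simple $KS$-module.

Let $R=\{x\in S\mid \dom x=e\}$. The group $G$ acts freely on the left
of $R$. Two elements $x,y\in R$ lie in the same orbit precisely when
they have the same range, for then $xy\inv\in G$ and $x=(xy\inv)y$. Let
$E_e$ be the set of ranges that occur. For each $h\in E_e$ choose
$p_h\in R$ with range $h$, taking $p_e=e$. Put
\[W^*=W\otimes_{KG}KR=\bigoplus_{h\in E_e}W\otimes p_h\]
and, for $w\in W$, $x\in R$ and $s\in S$, define
\begin{equation}\label{action}
(w\otimes x)s=\begin{cases} w\otimes xs & \text{if } xs\in R\\
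0&\text{otherwise.}\end{cases}
\end{equation}
The condition $xs\in R$ depends only on the orbit of $x$,
by~\eqref{drop}. If it fails, then $\rk(xs)<\rk e$, so no right multiple
of $xs$ lies in $R$. Thus~\eqref{action} makes $W^*$ a $KS$-module.

If $V$ is a $KS$-module on which $S$ does not act as zero, call the
least rank of an element $s$ with $Vs\neq 0$ the \emph{level} of $V$.

\begin{Prop}\label{induced}
The module $W^*$ is simple of level $\rk e$, and $W^*e\cong W$ as
$KG$-modules.
\end{Prop}
\begin{proof}
The members of $E_e$ have equal rank, so by~\eqref{drop} we have
$p_kp_h\inv\in R$ only when $k=h$. Hence
\[\Bigl(\sum_{k\in E_e}w_k\otimes p_k\Bigr)p_h\inv=w_h\otimes e.\]
Taking $h=e$ gives $W^*e=W\otimes e\cong W$. The same equation shows
that a non-zero submodule contains a non-zero vector of $W\otimes e$. It
then contains all of $W\otimes e$, as $W$ is simple, and so contains
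every $W\otimes p_h$. Finally, elements of rank less than $\rk e$
annihilate $W^*$, whereas $e$ does not.
\end{proof}

\section{The Character Formula for Multiplicities}\label{sec:formula}
Keep $e$, $G$ and $W$ as above. Let $\chi$ and $\chi^*$ be the
characters of $W$ and $W^*$, and let $d=\dim_K\End_{KG}(W)$. For
$\psi\colon G\to K$ put
\[(\chi,\psi)_G=\frac{1}{|G|}\sum_{g\in G}\chi(g\inv)\psi(g).\]
If $\psi$ is the character of a $KG$-module $U$, then
\begin{equation}\label{group}
(\chi,\psi)_G=\dim_K\Hom_{KG}(W,U),
\end{equation}
both sides being the trace of the averaging projection on
$\Hom_K(W,U)$; see~\cite{Serre}. For a character $\theta$ of $S$ and
$f\in E(S)$, write $\theta_f(g)=\theta(fg)$. Following~\cite{mobius2},
set
\begin{equation}\label{pairing}
(\chi,\theta)_S=\sum_{f\leq e}(\chi,\theta_f)_G\,\mu(f,e).
\end{equation}

The next lemma explains why the M\"obius function appears here.

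\begin{Lemma}\label{key}
Let $V$ be a simple $KS$-module of level $r$, affording the
representation $\rho$. Then, for every $f\in E(S)$,
\begin{equation}\label{identity}
\rho(f)=\sum_{h\leq f,\ \rk h=r}\rho(h).
\end{equation}
\end{Lemma}
\begin{proof}
If $\rk t=r$ and $s\in S$, then $ts$ has rank $r$ or annihilates $V$. So
the subspaces $Vt$ with $\rk t=r$ span a non-zero submodule, which must
be $V$. We compare the two sides on one such subspace.
By~\eqref{drop}, an idempotent acts on $Vt$ as the identity if it lies
above $\ran t$, and as zero otherwise. The only idempotent of rank $r$
above $\ran t$ is $\ran t$ itself. Hence both sides
of~\eqref{identity} act on $Vt$ as the identity if $\ran t\leq f$, and
as zero otherwise.
\end{proof}

We can now prove~\cite[Theorem~5.1]{mobius2}.

\begin{Thm}[Steinberg]\label{main}
Let $S$ be a finite inverse semigroup, $K$ a field of characteristic
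zero and $e\in E(S)$. Let $W$ be a simple $KG_e$-module with character
$\chi$, and let $d=\dim_K\End_{KG_e}(W)$. If $V$ is a $KS$-module with
character $\theta$, and $m$ is the multiplicity of $W^*$ as a
composition factor of $V$, then
\[\sum_{f\leq e}(\chi,\theta_f)_{G_e}\,\mu(f,e)=md.\]
\end{Thm}
\begin{proof}
Both sides are additive over composition factors. So we may assume that
$V$ is simple, and must show that $(\chi,\theta)_S$ is $d$ if
$V\cong W^*$ and is $0$ otherwise. This is clear if $S$ acts as zero, so
let $V$ have level $r$ and afford $\rho$.

M\"obius inversion of~\eqref{identity} gives
\begin{equation}\label{inverted}
\sum_{f\leq e}\mu(f,e)\rho(f)=
\begin{cases}\rho(e)&\text{if }\rk e=r\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Multiply by $\rho(g)$, for $g\in G$, take traces, and pair with $\chi$.
Each $g\in G$ maps $V$ into $Ve$, so $\theta|_G$ is the character of the
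$KG$-module $Ve$. Therefore, by~\eqref{group},
\begin{equation}\label{value}
(\chi,\theta)_S=
\begin{cases}\dim_K\Hom_{KG}(W,Ve)&\text{if }\rk e=r\\
0&\text{otherwise.}\end{cases}
\end{equation}
If $V\cong W^*$, this equals $d$ by Proposition~\ref{induced}.

Conversely, suppose that~\eqref{value} is not zero. Then $\rk e=r$ and
there is a non-zero $KG$-homomorphism $\alpha\colon W\to Ve$. Consider
the linear map
\[W^*\longrightarrow V,\qquad w\otimes x\longmapsto \alpha(w)x.\]
It is non-zero, since it sends $w\otimes e$ to $\alpha(w)$. It respects
the action~\eqref{action}, since a product $xs\notin R$ has rank less
than $r$ and so annihilates $V$. Both modules are simple, so
$V\cong W^*$ by Schur's lemma.
\end{proof}

In particular, a simple module with character $\chi^*$ is isomorphic to
$W^*$, because $(\chi,\chi^*)_S=d\neq 0$. Thus $m$ is also the
multiplicity of the irreducible character $\chi^*$ in $\theta$, which is
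how the theorem is phrased in~\cite{mobius2}.

\section{The Groupoid Algebra and Steinberg's Approach}
The proof is complete, but $\chi^*$ is defined in different notation
in~\cite{mobius2}, so let us check that the two definitions agree. There
one uses the basis $\{\lfloor t\rfloor\mid t\in S\}$ of $KS$ determined
by $s=\sum_{t\leq s}\lfloor t\rfloor$, where $t\leq s$ means that $t$ is
a restriction of $s$. If $W$ affords the matrix representation
$\varphi$, then $\chi^*$ is the character of a representation
$\varphi^*$ by block matrices indexed by $E_e$. When $h=\dom t$ and
$k=\ran t$ belong to $E_e$, the matrix $\varphi^*(\lfloor t\rfloor)$ has
the single non-zero block $\varphi(p_htp_k\inv)$, in position $(h,k)$.
For all other $t$ it is zero.

Now $s$ has a restriction with domain $h$ precisely when $h\leq\dom s$,
and that restriction is $hs$. So block row $h$ of $\varphi^*(s)$
vanishes unless $h\leq\dom s$, in which case it has
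$\varphi(p_hsp_k\inv)$ in column $k=\ran(hs)$ and zeroes elsewhere.
By~\eqref{drop} and~\eqref{action}, the vector $(w\otimes p_h)s$ also
vanishes unless $h\leq \dom s$, in which case it equals
$w(p_hsp_k\inv)\otimes p_k$. Hence $W^*$ affords exactly the matrices
$\varphi^*(s)$.

In this notation, \eqref{inverted} says that $\lfloor e\rfloor$ acts on
a simple module either as $e$ or as zero. In~\cite{mobius2} this
information comes from the multiplication table of the
$\lfloor t\rfloor$ and the resulting decomposition of $KS$
(Lemma~4.1 and Theorems~4.2, 4.5 and~4.6 there). Lemma~\ref{key}
supplies it directly, so that we never multiply two of these elements
and never need the M\"obius function outside $E(S)$. One could instead
quote the classification of the simple modules and verify the formula on
each in turn, but Lemma~\ref{key} makes that unnecessary as well.

\section{Semigroups with Commuting Idempotents}
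Steinberg extends his formula to finite semigroups with commuting
idempotents by constructing a retraction, with nilpotent kernel, onto
the algebra of an inverse subsemigroup~\cite[Section~8.1]{mobius2}. The
argument of Lemma~\ref{key} can replace this construction. In this
section only, we take the simple modules from the
Clifford--Munn--Ponizovski{\u\i} theorem, in the following
form~\cite[Facts~2 and~3, Theorems~5 and~7]{GMS}.

Let $S$ be a finite semigroup and $S^1$ the result of adjoining an
identity. A \emph{$\mathscr J$-class} is the set of all generators of a
principal ideal $S^1sS^1$. For an idempotent $e$, let $G_e$ be the group
of units of $eSe$. If $e$ lies in the $\mathscr J$-class $J$, then
$eSe\cap J=G_e$, and every $t\in J$ satisfies $t=tut$ for some $u\in S$.
Each simple module $V$ with non-zero action has a unique \emph{apex}: a
$\mathscr J$-class $J$, containing an idempotent, such that $Vs\neq 0$
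if and only if $J\subseteq S^1sS^1$. For any idempotent $e\in J$, the
map $V\mapsto Ve$ is a bijection, up to isomorphism, from the simple
modules with apex $J$ to the simple $KG_e$-modules. Write $W\mapsto W^*$
for its inverse.

When the idempotents commute, they are ordered by $k\leq f$ if $kf=k$,
and~\eqref{pairing} still makes sense. The following
is~\cite[Theorem~8.7]{mobius2}.

\begin{Thm}[Steinberg]
Theorem~\ref{main} holds for every finite semigroup $S$ with commuting
idempotents.
\end{Thm}
\begin{proof}
As before, we may assume that $V$ is simple with non-zero action $\rho$.
Let $J$ be its apex and $E(J)$ the set of idempotents in $J$. A multiple
of an element of $J$ lies in $J$ or annihilates $V$, so the subspaces
$Vt$ with $t\in J$ span a non-zero submodule, and hence span $V$. If
$t=tut\in J$, then $ut\in E(J)$ and $Vt\subseteq Vut$. So the subspaces
$Vk$ with $k\in E(J)$ span $V$.

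Let $k\in E(J)$ and $f\in E(S)$. The product $kf$ is an idempotent of
$kSk$. Either it equals $k$, or it lies outside $G_k=kSk\cap J$ and
annihilates $V$. Thus $f$ acts on $Vk$ as the identity if $k\leq f$, and
as zero otherwise. Also, if $k\leq h\in E(J)$, then
$k\in hSh\cap J=G_h$, so $k=h$. Comparing both sides on each $Vk$, we
obtain
\[\rho(f)=\sum_{h\leq f,\ h\in E(J)}\rho(h).\]
Inverting and taking traces as in Theorem~\ref{main} shows that
$(\chi,\theta)_S$ equals $\dim_K\Hom_{KG_e}(W,Ve)$ if $e\in J$, and is
$0$ otherwise. By the bijection above and Schur's lemma, this is $d$
when $V\cong W^*$ and $0$ in all other cases.
\end{proof}

\end{document}
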